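# The high-friction limit of Euler–Poisson flows with vacuum and ill-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallenmüller, Gwiazda, Świerczewska-Gwiazda and Woźnicki proved the high-friction limit of the Euler–Korteweg–Poisson system for $\gamma\ge2$, small attraction, well-prepared data and a smooth positive limit. Without capillarity, we prove the limit for all finite-energy weak solutions, and for dissipative solutions with vanishing defect, throughout the subcritical range of $\gamma$. Vacuum, rough limits, ill-prepared data and arbitrary attraction are allowed, and we obtain the optimal rate $O(\varepsilon)$ in Wasserstein distance. With capillarity, we remove the restrictions on $\gamma$, on the attraction and on the initial velocity.

## 1. Setting

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, $p(\rho)=a\rho^\gamma$ and $h=p/(\gamma-1)$. Let $\Phi_\rho$ be the mean-zero solution of $-\Delta\Phi_\rho=\rho-\int\rho$. In terms of the flux $j=\rho u/\varepsilon$, the system of [1] is
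$$
\partial_t\rho+\operatorname{div}j=0,\qquad
\varepsilon^2\Big(\partial_tj+\operatorname{div}\frac{j\otimes j}{\rho}\Big)+j=f(\rho),\tag{1}
$$
where $f(\rho)=-\rho\nabla\mu(\rho)$ and $\mu(\rho)=h'(\rho)-b\Phi_\rho-c\Delta\rho$. At $\varepsilon=0$ it becomes the Cahn–Hilliard–Keller–Segel equation
$$
\partial_tr+\operatorname{div}f(r)=0.\tag{2}
$$
Throughout we assume
$$
a>0,\quad c\ge0,\quad b\in\mathbb R,\quad\gamma>1,\qquad \gamma>2-\tfrac2d\ \text{ if }c=0\text{ and }b\ne0.\tag{H}
$$
The exponent $2-2/d$ is the critical one for Keller–Segel blow-up. Terms containing $\Phi$ are omitted when $b=0$.

The force is defined weakly by $\langle f(\rho),V\rangle=\int p(\rho)\operatorname{div}V+Q(\rho;V)$, where
$$
\begin{aligned}
Q(w;V)={}&b\int\big(\nabla\Phi_w\otimes\nabla\Phi_w-\tfrac12|\nabla\Phi_w|^2I\big):\nabla V+b\Big(\int w\Big)\int\nabla\Phi_w\cdot V\\
&+c\int\big(\nabla w\otimes\nabla w+\tfrac12|\nabla w|^2I\big):\nabla V+c\int w\nabla w\cdot\nabla\operatorname{div}V .
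\end{aligned}
$$
The energy is
$$
E=\frac{\varepsilon^2}2\int\frac{|j|^2}\rho+F(\rho),\qquad
F(\rho)=\int h(\rho)+\frac c2|\nabla\rho|^2-\frac b2|\nabla\Phi_\rho|^2 .
$$
For bounded mass, (H) gives
$$
|b|\,\|\nabla\Phi_\rho\|_2^2\le\int\big(h(\rho)+\tfrac c2|\nabla\rho|^2\big)+C.
$$
For $c>0$ this follows by separating high and low frequencies. For $c=0$, interpolate $L^q$ between $L^1$ and $L^\gamma$, with $q$ slightly above $2d/(d+2)$. Thus a bound on $E$ bounds each of its terms.

**Definition.** A *dissipative solution* is a pair $(\rho,j)$, with $\rho\ge0$ weakly continuous in time in $L^\gamma$ (and in $H^1$ if $c>0$) and $j$ weakly continuous in $L^{2\gamma/(\gamma+1)}$, such that:

* System (1) holds in distributions with $f(\rho)-\operatorname{div}R$ in place of $f(\rho)$. Here $R(t)$ is a weakly measurable family of positive semidefinite matrix measures.
* There are $D\in L^\infty(0,T)$ and $D_0\ge0$ such that, for a.e. $t$,
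$$
\operatorname{tr}R(t)(\mathbb T^d)\le\kappa D(t),\qquad
E(t)+D(t)+\int_0^t\!\!\int\frac{|j|^2}{\rho}\le E_0:=E(0)+D_0,\tag{3}
$$
where $\kappa=\max\{d+2,d(\gamma-1)\}$.

It is a *weak solution* if $D=0$ and $D_0=0$. For (2) we use the same definition with $\varepsilon=0$, dropping the continuity of $j$.

This class contains the measure-valued solutions of [1] that are generated by approximations with bounded energy. These are the solutions constructed there, and the proof in [1] uses this property through its Proposition 2.6. Indeed, take $\rho=\overline\rho$, $\varepsilon j=\overline{\rho u}$, $B=\overline{\nabla\rho\otimes\nabla\rho}-\nabla\rho\otimes\nabla\rho$ and
$$
R=\Big(\overline{\rho u\otimes u}-\varepsilon^2\frac{j\otimes j}\rho\Big)+\big(\overline{p}-p(\rho)\big)I+c\big(B+\tfrac12(\operatorname{tr}B)I\big).
$$
Each term is nonnegative by convexity. By compactness, $\rho\nabla\rho$ and the Poisson terms have no defect.

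## 2. Previous and new results

**Relative energy.** Lattanzio and Tzavaras [2] proved convergence of weak solutions to smooth positive limits. Theorem 3.2 of [1] treats measure-valued solutions for $d=2,3$, $\gamma\ge2$ and $b$ below a positive threshold. Other extensions cover non-monotone pressures when $b=0$ and $c>0$ [3], nonlocal capillarity [4], and Riesz forces [5]. All require well-prepared data and a regular limit.

**Smooth solutions.** The rate $O(\varepsilon)$ for ill-prepared data is known for classical solutions away from vacuum. See [6] for the damped Euler equations, and [7, 8] for the repulsive isothermal Euler–Poisson system with large data.

**Other methods.** In one dimension, weak solutions can be treated by compensated compactness [9]. Carrillo, Choi and Tse [10] proved $\int_0^TW_2^2\,dt\to0$ for well-prepared data, assuming Lipschitz velocities and $C^1$ semiconvex potentials.

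To my knowledge, no previous multidimensional result covers general weak solutions with a limit that has vacuum, or with data that are merely bounded in energy. Our main theorem covers both.

**Theorem 1.** *Let $c=0$, assume (H), and let $r_0\in L^\gamma$ be a probability density. If $b\neq0$ and $\gamma<2d/(d+1)$, assume also $r_0\in L^\infty$.*

**(a)** *Equation (2) has a unique global weak solution $r$ with $r(0)=r_0$. Every dissipative solution of (1) with unit mass and $E_0\le A$ satisfies*
$$
\sup_{0\le t\le T}W_2(\rho(t),r(t))\le C\Big(W_2(\rho(0),r_0)+\varepsilon+\|D\|_{L^1(0,T)}^{1/2}\Big).\tag{4}
$$
*The constant depends only on $a,b,\gamma,d,A,T$ and $\|r_0\|_\gamma$, and on $\|r_0\|_\infty$ in the range where boundedness is assumed. If $b=0$, it is independent of $T$.*

**(b)** *If the right side of (4) tends to zero along a sequence, then $\rho^\varepsilon\to r$ strongly in $L^\gamma((0,T)\times\mathbb T^d)$, and $j^\varepsilon\to f(r)$ in distributions.*

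**(c)** *For all finite-energy data and all $\varepsilon,\delta>0$, there is a global dissipative solution with $D_0=0$ and $D\le\delta$.*

**(d)** *The term $\varepsilon$ in (4) cannot be replaced by $o(\varepsilon)$, and the defect term cannot be omitted.*

Unit mass is a normalization, obtained by rescaling $a$ and $b$. For weak solutions the last term of (4) is absent. By (c), all data as above admit global solutions that converge at rate $\varepsilon$.

The second theorem includes capillarity and assumes nothing about the defect at positive times. Write
$$
h(\rho|\sigma)=h(\rho)-h(\sigma)-h'(\sigma)(\rho-\sigma),\qquad
P(\rho|\sigma)=\int h(\rho|\sigma)+\frac c2|\nabla(\rho-\sigma)|^2 .
$$

**Theorem 2.** *Assume (H). Let $r>0$ solve (2) on $[0,T]$, with $r$ and $U=-\nabla\mu(r)$ in $C^1([0,T]\times\mathbb T^d)$, and with $r\in C([0,T];C^5)$ if $c>0$. Let $(\rho^\varepsilon,j^\varepsilon)$ be dissipative solutions and put $\mathbf m^\varepsilon=\varepsilon j^\varepsilon/\sqrt{\rho^\varepsilon}$. Suppose that, as $\varepsilon\to0$,*
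$$
P(\rho^\varepsilon(0)|r(0))+D_0^\varepsilon\to0,\qquad \mathbf m^\varepsilon(0)\to\mathbf m_0\ \text{ in }L^2,
$$
*where $\mathbf m_0$ is arbitrary. Put $\mathbf n^\varepsilon=\mathbf m^\varepsilon-\varepsilon\sqrt{\rho^\varepsilon}\,U-e^{-t/\varepsilon^2}\mathbf m_0$. Then*
$$
\operatorname*{ess\,sup}_{t\le T}\Big(P(\rho^\varepsilon|r)+|b|\|\nabla\Phi_{\rho^\varepsilon-r}\|_2^2+D^\varepsilon+\|\mathbf n^\varepsilon\|_2^2\Big)+\frac1{\varepsilon^2}\int_0^T\|\mathbf n^\varepsilon\|_2^2\,dt\to0 .
$$

The regularity of $r$ is that used in the proof in [1]. Theorem 3.2 of [1] is the case $\gamma\ge2$, $b$ below the threshold, and $\mathbf m_0=0$. For $c>0$ we still need a regular positive limit and a prepared density; we do not prove an analogue of Theorem 1 in that case.

**Method.** We double the time variable, in the manner of Kruzhkov, and show that $\frac12W_2^2(\rho(t),r(s))$ satisfies a parabolic inequality in $(t,s)$. Its diffusion coefficient is $\varepsilon^2$, which produces the rate. We use McCann's displacement convexity [11], an estimate of Loeper [12], the second-difference argument of [10], and a gain of integrability of the kind found by Serre [13].

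In Sections 3–7, $c=0$ and densities have unit mass.

## 3. A transport inequality

Let $\rho,r$ be smooth positive densities. By [14], the optimal map $S$ from $\rho$ to $r$ is a $C^1$ diffeomorphism of $\mathbb T^d$ whose lift is the gradient of a convex function. The displacement $\xi(x)=x-S(x)$ is periodic, with
$$
|\xi|\le\sqrt d,\qquad W^2:=W_2^2(\rho,r)=\int\rho|\xi|^2 .
$$
Moreover $z:=(\det\nabla S)^{1/d}=(\rho/r\circ S)^{1/d}$. Define
$$
\Gamma=d\int p(\rho)(z-1)\big(1-z^{-1-d(\gamma-1)}\big).
$$
The integrand is nonnegative.

**Lemma 3.** *If $\|\rho\|_\gamma,\|r\|_\gamma\le A$ and $U=f(r)/r$, then*
$$
\int\big(f(\rho)-\rho\,U\circ S\big)\cdot\xi\le\frac{\lambda(r)}2W^2-\frac\Gamma2,\qquad
\lambda(r)=C|b|\big(\|\nabla^2\Phi_r\|_\infty+\|r\|_\infty^\beta\big).
$$
*Here $C=C(a,b,\gamma,d,A)$ and $\beta=\beta(\gamma,d)$, with $\beta=1$ if $\gamma\ge2d/(d+1)$.*

The point is that $\lambda$ does not involve $\|\rho\|_\infty$.

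*Proof.* **Pressure.** Integrate by parts and use $\operatorname{tr}\nabla S\ge dz$ and $\operatorname{tr}(\nabla S)^{-1}\ge d/z$. The pressure terms equal
$$
\int p(\rho)(d-\operatorname{div}S)+\int p(r)(d-\operatorname{div}S^{-1})
\le d\int p(\rho)(1-z)+d\int p(r\circ S)\Big(1-\frac1z\Big)z^d=-\Gamma .
$$
This settles $b=0$, so let $b\neq0$.

**Poisson force.** Write $\nabla\Phi_w=K*w$. The kernel $K$ is odd and $|K(x)|\le C|x|^{1-d}$, where $|x|$ is the distance to $0$ on the torus. The remaining terms are at most
$$
|b|\,\|\nabla^2\Phi_r\|_\infty W^2+|b||J|,\qquad J=\int\rho\,\xi\cdot K*(\rho-r).
$$
Let $m=\|r\|_\infty\ge1$ and $\Lambda\ge2^dm$. Put $\rho_1=\rho1_{\{\rho\le\Lambda\}}$, $\rho_2=\rho-\rho_1$ and $r_i=S_\#\rho_i$. Then
$$
J=\int\rho_1\xi\cdot K*(\rho_1-r_1)+\int\rho_1\xi\cdot K*(\rho_2-r_2)+\int\rho_2\xi\cdot K*(\rho_1-r)+\int\rho_2\xi\cdot K*\rho_2 .
$$

For the first term we follow [12]. The diffeomorphisms $S_\sigma=(1-\sigma)\mathrm{id}+\sigma S$ have Jacobian at least $\min(1,z^d)$. Hence $(S_\sigma)_\#\rho_1\le\Lambda$, and for smooth $\psi$,
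$$
\int\psi(\rho_1-r_1)=\int_0^1\!\!\int\rho_1\,\xi\cdot\nabla\psi\circ S_\sigma\,dx\,d\sigma\le\sqrt\Lambda\,W\|\nabla\psi\|_2 .
$$
So $\|K*(\rho_1-r_1)\|_2\le\sqrt\Lambda W$, and the first term is at most $\Lambda W^2$ in modulus.

Let $q=\min\{\gamma,2d/(d+1)\}<d$. If $0\le g\le\Lambda$ and $\|g\|_q\le A$, then splitting the kernel at radius $\Lambda^{-q/d}$ gives $|K|*g\le C\Lambda^{1-q/d}$. Apply this to $\rho_1$ and $r$. Since $\int r_2=\int\rho_2$, the second and third terms are bounded by
$$
C\Lambda^{1-q/d}\int\rho_2\le C\int\rho_2^{2-q/d}.
$$
The fourth term has the same bound, because the Hardy–Littlewood–Sobolev (HLS) and Hölder inequalities give
$$
\iint\frac{g(x)g(y)}{|x-y|^{d-1}}\le C\|g\|_{2d/(d+1)}^2\le C\|g\|_q^{q/d}\int g^{2-q/d}.\tag{5}
$$
Inequality (5) also holds with $q=1$.

Set $\omega=d\gamma+q+1-2d$. Then $\omega>0$ by (H), and $\omega\ge1$ if $\gamma\ge2d/(d+1)$. We have shown
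$$
|J|\le\Lambda W^2+C\Lambda^{-\omega/d}\int\rho_2^{\gamma+1/d}.
$$
On $\{\rho>\Lambda\}$ we have $z\ge(\rho/m)^{1/d}\ge2$, so
$$
\Gamma\ge\frac{ad}4m^{-1/d}\int\rho_2^{\gamma+1/d}.
$$
Take $\Lambda=C_1m^\beta$, with $\beta=\max(1,1/\omega)$ and $C_1$ large. Then $|b||J|\le|b|\Lambda W^2+\Gamma/2$. ∎

## 4. The distance at two different times

Let $\mathcal L=\varepsilon^2\partial_t^2+\partial_t+\partial_s$.

**Proposition 4.** *Let $(\rho,j)$ be a dissipative solution with $\varepsilon\ge0$, and let $r$ be a smooth positive solution of (2). Suppose both densities have $L^\gamma$ norm at most $A$. Then $Y(t,s)=\frac12W_2^2(\rho(t),r(s))$ satisfies, in distributions on $(0,T)^2$,*
$$
\mathcal LY\le\lambda(r(s))\,Y+e(t),\qquad e(t)=\varepsilon^2\int\frac{|j|^2}\rho+\kappa D(t).\tag{6}
$$

*Proof.* A subscript $\delta$ denotes spatial convolution with the periodic heat kernel $\eta_\delta$ at time $\delta^2$. Then $\rho_\delta$ is smooth in $x$ and bounded below. The function $Y^\delta=\frac12W_2^2(\rho_\delta(t),r(s))$ converges uniformly to $Y$.

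**Step 1: the mollified inequality.** Put $v=j_\delta/\rho_\delta$. By the equations, $v$ is bounded in time with values in every $H^n$. If $\varepsilon>0$, it is also Lipschitz in time in these spaces. It satisfies
$$
\rho_\delta\big(\varepsilon^2(\partial_tv+v\cdot\nabla v)+v\big)=-\nabla p(\rho)_\delta+b(\rho\nabla\Phi_\rho)_\delta-\operatorname{div}\widetilde R,\tag{7}
$$
where, by Jensen's inequality,
$$
\widetilde R=R_\delta+\varepsilon^2\big[(j\otimes j/\rho)_\delta-\rho_\delta v\otimes v\big]\ge0 .
$$

Fix $(t,s)$, and let $S,\xi$ correspond to the pair $\rho_\delta(t),r(s)$. Let $X$ and $\widehat X$ be the lifted flows of $v$ and $U=f(r)/r$, equal to the identity at times $t$ and $s$ respectively. Then
$$
Y^\delta(t',s')\le\frac12\int\big|X(t',x)-\widehat X(s',S(x))\big|^2\rho_\delta(t,x)\,dx,\tag{8}
$$
with equality at $(t,s)$. Consider the difference operator
$$
\mathcal L_kY=\varepsilon^2\frac{Y(t+k,s)+Y(t-k,s)-2Y(t,s)}{k^2}+\frac{Y(t+k,s+k)-Y(t,s)}k .
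$$
Its off-centre coefficients are nonnegative. Hence (8) bounds $\mathcal L_kY^\delta$ above by a constant independent of $k,t,s$. For a.e. $t$, Taylor expansion of (8) gives
$$
\limsup_{k\downarrow0}\mathcal L_kY^\delta\le\int\rho_\delta\Big[\varepsilon^2|v|^2+\xi\cdot\big(\varepsilon^2(\partial_tv+v\cdot\nabla v)+v-U\circ S\big)\Big].
$$
Since $\widetilde R\ge0$ and $\nabla S\ge0$,
$$
-\int\xi\cdot\operatorname{div}\widetilde R=\int\widetilde R:(I-\nabla S)\le\int\operatorname{tr}\widetilde R\le e(t)-\varepsilon^2\int\rho_\delta|v|^2 .
$$
Using (7), we obtain
$$
\limsup_{k\downarrow0}\mathcal L_kY^\delta\le e+\int p(\rho)_\delta(d-\operatorname{div}S)+\int\xi\cdot\big(b(\rho\nabla\Phi_\rho)_\delta-\rho_\delta U\circ S\big).\tag{9}
$$
By Fatou's lemma, any locally integrable upper bound for the right side of (9) also bounds $\mathcal LY^\delta$ in distributions.

**Step 2: the Poisson force is integrable.** Let $b\ne0$. We claim that
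$$
\|(\rho\nabla\Phi_\rho)_\delta\|_1\le C\int\rho_\delta^{1/d}\,(\rho^{2-2/d})_\delta .\tag{10}
$$
By symmetrization and density in $L^\gamma$,
$$
\langle\rho\nabla\Phi_\rho,V\rangle=\frac12\iint K(x-y)\cdot(V(x)-V(y))\rho(x)\rho(y).
$$
Taking $V=\varphi_\delta$ with $|\varphi|\le1$ bounds the left side of (10) by
$$
C\iint|x-y|^{1-d}\min(1,|x-y|/\delta)\,\rho(x)\rho(y).
$$

For $|x|\ge\delta$ we have $|x|^{1-d}\le C(\eta_\delta*\eta_\delta*|\cdot|^{1-d})(x)$. By (5) with $q=1$, the region $|x-y|\ge\delta$ therefore contributes at most $C\int\rho_\delta^{2-1/d}$. Jensen's inequality bounds this by the right side of (10).

For the region $|x-y|<\delta$ we use
$$
\iint|x-y|^{2-d}g(x)g(y)\le C\|g\|_1^{2/d}\int g^{2-2/d}.
$$
This follows from HLS and Hölder, and is trivial for $d=2$. Apply it to $g=\rho1_{B(x_0,2\delta)}$, for which
$$
\|g\|_1^{2/d}\le\|g\|_1^{1/d}\le C\delta\rho_\delta(x_0)^{1/d},\qquad\int g^{2-2/d}\le C\delta^d(\rho^{2-2/d})_\delta(x_0).
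$$
Integrating in $x_0$ and multiplying by $\delta^{-1-d}$ proves (10).

Now use (9) with the solution $r\equiv1$. Then $U=0$ and $\operatorname{div}S\ge d\rho_\delta^{1/d}$. Since $\gamma>2-2/d$, Young's inequality absorbs the right side of (10) and gives, for this choice of $r$,
$$
\mathcal LY^\delta\le e+C-\frac d2\int\rho_\delta^{1/d}\,p(\rho)_\delta .
$$
The functions $Y^\delta$ are uniformly bounded, and $p(\rho)_\delta\ge p(\rho_\delta)$. Testing and letting $\delta\to0$ shows that $\rho\in L^{\gamma+1/d}_{\rm loc}((0,T)\times\mathbb T^d)$.

By (5) with $q=1$, it follows that $\rho\in L^2_{\rm loc}(0,T;L^{2d/(d+1)})$. By HLS, the map $(g_1,g_2)\mapsto g_1K*g_2$ is bounded from $L^{2d/(d+1)}\times L^{2d/(d+1)}$ to $L^1$. Consequently
$$
o_\delta(t):=d\int\big(p(\rho)-p(\rho_\delta)\big)+\sqrt d\,|b|\,\big\|(\rho\nabla\Phi_\rho)_\delta-\rho_\delta\nabla\Phi_{\rho_\delta}\big\|_1
$$
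tends to zero in $L^1_{\rm loc}(0,T)$. For $b=0$ this conclusion is immediate.

**Step 3: conclusion.** Return to general $r$. Since $p(\rho)_\delta\ge p(\rho_\delta)$ and $\operatorname{div}S\ge0$, Lemma 3 bounds the right side of (9) by
$$
e+o_\delta+\lambda(r(s))Y^\delta-\Gamma/2.\tag{11}
$$
Drop $\Gamma$ and let $\delta\to0$. ∎

## 5. A parabolic lemma

**Lemma 5.** *Let $\varepsilon>0$ and $\tau\ge4\varepsilon^2$. Let $Z\in C([0,\tau]^2)$ satisfy $0\le Z\le B_0+B_1(t+s)$ and $\mathcal LZ\le e(t)$ in distributions, where $B_0,B_1\ge0$ and $0\le e\in L^1$. Then, with an absolute constant $C$,*
$$
\min_{\tau-\varepsilon\sqrt\tau\le s\le\tau}Z(\tau,s)\le C\Big(B_0+B_1\varepsilon^2+\int_0^\tau e\Big).
$$

*Proof.* Rescaling both variables by $\varepsilon^2$, we may take $\varepsilon=1$ and $\tau\ge4$. Put
$$
g(t,s)=\frac{1}{\sqrt{4\pi s}}\exp\Big(-\frac{(t-s)^2}{4s}\Big),
$$
$$
G(t,s)=g(t,s)-\exp(\tau)\, g(t-2\tau,s)=g(t,s)\Big(1-\exp\Big(-\frac{\tau(\tau-t)}s\Big)\Big).
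$$
Both functions solve $G_s=G_{tt}-G_t$. For $0<t\le\tau$,
$$
0\le G\le g,\qquad\int_0^\infty g\,ds=1,\qquad G(\tau,s)=0,\qquad-G_t(\tau,s)=\frac\tau s\,g(\tau,s).
$$

Take a smooth $\chi(t)\in[0,1]$ that vanishes for $t\le1$ and equals $1$ for $t\ge2$. Test the inequality with $\chi G$, which vanishes to infinite order at $s=0$. The boundary term at $s=\tau$ is nonnegative and can be dropped. This gives
$$
\int_0^\tau Z(\tau,s)\frac\tau sg(\tau,s)\,ds\le\int_0^\tau e+C\int_1^2\!\!\int_0^\tau Z\,(G+|G_t|)\,ds\,dt .
$$
To justify the integration by parts, replace $\tau$ by $\tau'<\tau$, mollify $Z$ in the interior, and pass to the limit by continuity.

For $1\le t\le2$ we have $\tau-t\ge2$, so $|G_t|\le|g_t|+g$. Also $\int_0^\infty(1+s)(g+|g_t|)\,ds\le C$ there. Hence the last term is at most $C(B_0+B_1)$.

Finally, $g(\tau,s)\ge C^{-1}\tau^{-1/2}$ on $[\tau-\sqrt\tau,\tau]$, an interval of length $\sqrt\tau$. ∎

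## 6. Estimates for the limit equation

We use the interior estimate of Kim and Zhang [15, Theorem 4.1] in the following form. Suppose $0\le u\le1$ solves $u_t=\Delta u^\gamma+\operatorname{div}(uV)$ in the unit parabolic cylinder, with $|V|\le1$. Then $u$ is Hölder continuous in the half cylinder, with exponent and norm depending only on $d$ and $\gamma$.

Write $s_*=\min(s,1)$ and $\theta=d/(d(\gamma-1)+2\gamma)$.

**Lemma 6.** *For smooth positive $r_0$, equation (2) has a global smooth positive solution, and*
$$
\|r(s)\|_\gamma+\int_0^\infty\!\!\int r|U|^2\le C,\qquad
\|r(s)\|_\infty\le Cs_*^{-\theta},\qquad
\|r\|_{C^\alpha([s,\infty)\times\mathbb T^d)}\le Cs_*^{-N}.
$$
*The constants $C,N,\alpha>0$ depend only on $a,b,\gamma,d$ and a bound for $\|r_0\|_\gamma$. Moreover, $\int_0^T\lambda(r(s))\,ds$ is bounded in terms of the quantities listed in Theorem 1(a).*

*Proof.* The equation reads
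$$
r_s=\Delta p(r)-b\nabla\Phi_r\cdot\nabla r+br(r-1).\tag{12}
$$
While $r$ is bounded, the minimum principle gives a positive lower bound on finite time intervals. By classical parabolic theory [16], a smooth solution therefore exists for as long as it stays bounded. The energy identity gives the first estimate.

**Upper bound.** We use De Giorgi's iteration. On a compact interval of existence $[0,T']$, let $s_0>0$ maximize $s_*^\theta\|r(s)\|_\infty$, and put $m=\|r(s_0)\|_\infty\ge1$. Then $r\le2^\theta m$ on $[s_0/2,s_0]$. Set
$$
\ell=\min\Big\{\frac{s_0}2,\frac1{|b|m}\Big\},\qquad\nu=\min\{1,\ell m^{\gamma-1}\},\qquad u(t,x)=\frac{r(s_0+\ell t,x)}m\quad(-1\le t\le0).
$$
For $k\in[\frac14,\frac12]$ and $w=(u-k)_+$, testing the equation with $w$ gives
$$
\frac12\frac d{dt}\int w^2+C^{-1}\nu\int|\nabla w|^2\le\ell b\int\Big(\frac{w^2}2+kw\Big)(r-1)\le C|\{u(t)>k\}| .
$$
Let $k_n=\frac12-2^{-n-2}$, $t_n=-\frac12-2^{-n-1}$ and $a_n=|\{(t,x):t>t_n,\ u>k_n\}|$. With $k=k_n$, a time cutoff yields
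$$
\sup_{t>t_{n+1}}\int w^2+\nu\int_{t_{n+1}}^0\|w\|_{H^1}^2\le C2^na_n .
$$
The inequality $\int w^{2+4/d}\le C\|w\|_2^{4/d}\|w\|_{H^1}^2$ then gives $a_{n+1}\le C^{n+1}\nu^{-1}a_n^{1+2/d}$.

If $a_0\nu^{-d/2}$ were sufficiently small, then $a_n\to0$, contradicting $\max u(0)=1$. Since $a_0\le Cm^{-\gamma}$, we conclude that $m^\gamma\nu^{d/2}\le C$. There are three cases.

* If $\nu=1$, then $m\le C$.
* If $\nu=s_0m^{\gamma-1}/2$, then $m\le Cs_0^{-\theta}$.
* If $\nu=m^{\gamma-2}/|b|$, then $m\le C$, because (H) implies $\gamma>2d/(d+2)$.

This proves the second estimate and global existence.

**Hölder bound.** Now let $m=Cs_*^{-\theta}$ bound $r$ on $[s/2,\infty)$, so that $|\nabla\Phi_r|\le Cm$ there. Apply the interior estimate to
$$
m^{-1}r\big(s'+a^{-1}\ell^2m^{1-\gamma}t,\ x_0+\ell x\big),\qquad s'\ge s,\quad \ell=C^{-1}\min\{m^{-1},\sqrt{s_*}\}.
$$
The rescaled drift is bounded by $1$. Scaling back gives the third estimate.

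**The integral of $\lambda$.** If $b=0$, then $\lambda=0$. Otherwise $\theta<1$, and the standard logarithmic estimate gives
$$
\|\nabla^2\Phi_r\|_\infty\le C\|r\|_\infty\log(2+\|r\|_{C^\alpha})\le Cs_*^{-\theta}(1+|\log s_*|).
$$
This is integrable, which suffices when $\beta=1$.

In the remaining range, (12) gives $\frac d{ds}\|r\|_\infty\le|b|\|r\|_\infty^2$. Hence $\|r(s)\|_\infty\le2\|r_0\|_\infty$ for $s\le(2|b|\|r_0\|_\infty)^{-1}$. Together with the second estimate, this bounds $r$ uniformly. ∎

## 7. Proof of Theorem 1

We use the standard consequence of the continuity equation
$$
W_2^2(\rho(t),\rho(t'))\le(t'-t)\int_t^{t'}\!\!\int\frac{|j|^2}\rho,\qquad t<t'.\tag{13}
$$

### Part (a)

First let $r_0$ be smooth and positive. Put
$$
\mathcal B=W_2^2(\rho(0),r_0)+\varepsilon^2+\|D\|_{L^1},\qquad Z(t,s)=\exp\Big(-\int_0^s\lambda(r)\Big)Y(t,s).
$$
By Lemma 6, $Z$ and $Y$ are comparable. By (3), (6) and (13),
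$$
\mathcal LZ\le e,\qquad\int_0^Te\le C\mathcal B,\qquad 0\le Z\le C(\mathcal B+t+s).
$$
If $\varepsilon=0$, integration along the diagonal proves (4).

Apply this case to the solution $r(\cdot+k)$, for which $e=0$. It gives
$$
W_2(r(s+k),r(s))\le CW_2(r(s'+k),r(s'))\qquad(0\le s'\le s\le T).
$$
Square, average over $s'\in(0,s)$, and use (13). We obtain
$$
W_2(r(s+k),r(s))\le Ck/\sqrt s.\tag{14}
$$

Now let $\varepsilon>0$ and $\tau\le T$. If $\tau\le4\varepsilon^2$, the bound $Z(\tau,\tau)\le C(\mathcal B+2\tau)$ suffices. Otherwise Lemma 5 gives $s\in[\tau-\varepsilon\sqrt\tau,\tau]$ with $W_2^2(\rho(\tau),r(s))\le C\mathcal B$. Since $s\ge\tau/2$, (14) gives $W_2(r(s),r(\tau))\le C\varepsilon$. This proves (4) for smooth positive $r_0$. When $b=0$ we have $\lambda=0$, and no constant depends on $T$.

For general $r_0$, let $r^n$ be the solution with data $\eta_{1/n}*r_0$. All constants above are uniform in $n$. By the case $\varepsilon=0$, the sequence $(r^n)$ is Cauchy in $W_2$, uniformly on $[0,T]$. By Lemma 6 it is bounded in $L^\infty(0,T;L^\gamma)$ and converges locally uniformly for positive times. The limit $r$ solves (2), and it satisfies (3) with $D=0$ by lower semicontinuity.

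Estimate (4) passes to the limit, including the case $\varepsilon=0$. That case gives uniqueness.

### Part (b)

Let $r^\varepsilon$ be the smooth solution with data $\eta_\varepsilon*r_0$. Fix $\zeta>0$ and $s_0>0$. For $s\ge s_0$ the functions $r^\varepsilon$ are equicontinuous and bounded by some $m$. Choose $\ell>0$ so that they vary by at most $\zeta$ over distances at most $\ell$.

Consider the pair $\rho_\delta(t)$, $r^\varepsilon(s)$ in the proof of Proposition 4. At a point where $\rho_\delta>r^\varepsilon+2\zeta$, one of two things happens.

* Either $\rho_\delta\ge r^\varepsilon\circ S+\zeta$. Then $z^d\ge1+\zeta/m$, and the integrand of $\Gamma$ controls $\rho_\delta^\gamma$.
* Or $\rho_\delta<m+\zeta$ and $|\xi|>\ell$. Then $\rho_\delta^\gamma\le C\rho_\delta|\xi|^2$.

Hence $\int(\rho_\delta-r^\varepsilon-2\zeta)_+^\gamma\le C(\Gamma+Y^\delta)$. Using this in (11) and letting $\delta\to0$ gives, for $s>s_0$,
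$$
\mathcal LY+C^{-1}\int\big(\rho^\varepsilon(t)-r^\varepsilon(s)-2\zeta\big)_+^\gamma\le CY+e .
$$

Test with $\chi(t)\psi_k(t-s)$, where $0\le\chi\in C_c^\infty(s_0,T)$ and $\psi_k$ is a mollifier of small width $k$. Note that $\partial_t+\partial_s$ annihilates $\psi_k(t-s)$. By (a) and (13), $Y$ converges uniformly to $\frac12W_2^2(r(t),r(s))\le C|t-s|$. Also $e\to0$ in $L^1$. For small $k$ and $\varepsilon$ we have $r^\varepsilon(s)\le r(t)+\zeta$ on the support of the test function. Therefore
$$
\limsup_{\varepsilon\to0}\iint\chi\,(\rho^\varepsilon-r-3\zeta)_+^\gamma\le Ck .
$$

Let $k\to0$. Since $\zeta,s_0,\chi$ are arbitrary and $\rho^\varepsilon$ is bounded in $L^\infty(0,T;L^\gamma)$, we get $(\rho^\varepsilon-r)_+\to0$ in $L^\gamma$. The masses agree, so $(r-\rho^\varepsilon)_+\to0$ in $L^1$. This function is dominated by $r$, so it also converges in $L^\gamma$.

Finally, the inertial terms and $R$ vanish in distributions by (3). Hence $j^\varepsilon\to f(r)$.

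### Part (c)

We first construct a dissipative solution. Let $X_n$ be the space of trigonometric vector fields of degree at most $n$. Choose smooth positive densities $\rho_0^n\to\rho_0$ in $L^\gamma$, and $v_0^n\in X_n$ with $\sqrt{\rho_0^n}\,v_0^n\to j_0/\sqrt{\rho_0}$ in $L^2$.

Seek $v^n(t)\in X_n$, with $\rho^n$ transported by $v^n$ and the momentum equation for $j^n=\rho^nv^n$ tested on $X_n$. Characteristics and a contraction argument give a local solution. Testing with $v^n$ gives the energy equality.

Probability densities with bounded $L^\gamma$ norm form a weakly compact set, and a nonzero trigonometric polynomial vanishes only on a null set. Hence $\|v^n\|_{X_n}^2\le C_n\int\rho^n|v^n|^2$, and the solution is global.

By the energy bound and the equations, a subsequence converges in $C_w([0,T];L^\gamma\times L^{2\gamma/(\gamma+1)})$ for every $T$. If $b\ne0$, the fields $\nabla\Phi_{\rho^n}$ converge in $C([0,T];L^2)$ by compact embedding. By convexity, the weak-$*$ defects
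$$
R_1=\varepsilon^2\Big(\lim\frac{j^n\otimes j^n}{\rho^n}-\frac{j\otimes j}\rho\Big),\qquad R_2=\lim p(\rho^n)-p(\rho)
$$
are nonnegative. The limit is a dissipative solution with
$$
R=R_1+R_2I,\qquad D=\Big(\frac12\operatorname{tr}R_1+\frac{R_2}{\gamma-1}\Big)(\mathbb T^d),\qquad D_0=0 .
$$

To make $D$ small we use the restarting argument of Feireisl, Jüngel and Lukáčová-Medviďová [17]. The energy is weakly lower semicontinuous, and $D(t)\le E(0)-E(t)$. So the solution just constructed has $D\le\delta$ on some initial interval.

Order the solutions with $D_0=0$ and $D\le\delta$, defined on intervals $[0,t_1)$, by extension. Zorn's lemma gives a maximal one. Suppose $t_1<\infty$. By the equations, the solution has a weak limit at $t_1$, and this limit satisfies
$$
E(t_1)+\int_0^{t_1}\!\!\int|j|^2/\rho\le E(0).
$$
Restarting from it extends the solution with $D\le\delta$ and preserves (3). This contradicts maximality.

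### Part (d)

Choose a smooth $r_0$ whose Fourier coefficient at $e_1$ is nonzero. Fix $t>0$ so small that the same holds for $r(t)$. Let $(\rho,j)$ be given by (c), with data $(r_0,0)$ and $\delta=\varepsilon^4$. Its total momentum is zero.

The function $y(t)=\varepsilon(1-e^{-t/\varepsilon^2})e_1$ solves $\varepsilon^2y''+y'=0$. Therefore
$$
\tilde\rho=\rho(t,x-y),\qquad\tilde j=(j+\rho y')(t,x-y)
$$
is another dissipative solution. It has the same initial density and the same $D$, and its initial energy is $F(r_0)+\frac12$. Comparing Fourier coefficients gives $W_2(\rho(t),\tilde\rho(t))\ge C^{-1}\varepsilon$ for small $\varepsilon$. So one of the two solutions is at distance at least $\varepsilon/(2C)$ from $r(t)$.

For the second claim, take $b=0$ and a smooth nonconstant $r_0$. Then $\rho=r_0$, $j=0$, $R=(\max p(r_0)-p(r_0))I$ is a stationary dissipative solution for every $\varepsilon$, with constant $D=D_0$. The solution $r$ is not stationary. ∎

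## 8. Proof of Theorem 2

We add two corrections to the relative energy of [1, 2]. A low-frequency term removes the restriction on $b$. The usual exponential initial layer (compare [8]) handles the velocity.

**Step 1: relative energy.** Let $\sigma>0$ and $V$ be as regular as $r$ and $U$, with $\partial_t\sigma+\operatorname{div}(\sigma V)=0$. Put $v=j/\rho$, $w=\rho-\sigma$ and
$$
\mathcal R=\varepsilon^2(\partial_tV+V\cdot\nabla V)+V+\nabla\mu(\sigma),
$$
$$
H_+=\frac{\varepsilon^2}2\int\rho|v-V|^2+P(\rho|\sigma)+D,\qquad H=H_+-\frac b2\|\nabla\Phi_w\|_2^2 .
$$
At $t=0$, $D$ means $D_0$. Expanding the squares gives
$$
H=E+D-\varepsilon^2\int j\cdot V+\frac{\varepsilon^2}2\int\rho|V|^2-F(\sigma)-\int\mu(\sigma)w .
$$

We will use the identity
$$
-\int\rho V\cdot\nabla\mu(\sigma)-\int w\,\partial_t\mu(\sigma)-\langle f(\rho),V\rangle=-(\gamma-1)\int h(\rho|\sigma)\operatorname{div}V-Q(w;V).
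$$
Its pressure part follows from $\partial_t\sigma=-\operatorname{div}(\sigma V)$ and $p'(\sigma)=\sigma h''(\sigma)$. For the rest, let $\mathcal Aw=-c\Delta w-b\Phi_w$. This operator is symmetric, and $Q(w;V)=-\int wV\cdot\nabla\mathcal Aw$ for smooth $w$. The remaining terms on each side then equal $\int wV\cdot\nabla\mathcal Aw$. The general case follows by density.

Use (3), test the momentum equation with $V$, and test the continuity equation with $\frac{\varepsilon^2}2|V|^2-\mu(\sigma)$. With the identity above, we obtain for a.e. $t$
$$
\begin{aligned}
H(t)+\int_0^t\!\!\int\rho|v-V|^2\le{}&H(0)-\int_0^tQ(w;V)-\int_0^t\!\!\int\rho(v-V)\cdot\mathcal R\\
&-\int_0^t\!\!\int\nabla V:\big[\varepsilon^2\rho(v-V)\otimes(v-V)+(\gamma-1)h(\rho|\sigma)I+R\big].
\end{aligned}\tag{15}
$$

**Step 2: coercivity for every $b$.** Assume $\frac12\min r\le\sigma\le2\max r$, and put $q=\min(\gamma,2)$. Then $h(\rho|\sigma)\ge C^{-1}w^2(1+\rho)^{q-2}$. The hypotheses bound the masses and energies, so Hölder's inequality gives
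$$
\|w\|_q^2+c\|w\|_{H^1}^2\le CP(\rho|\sigma).
$$
If $b\ne0$, then by (H) the space defined by the left side embeds compactly in $H^{-1}$. Let $\Pi$ be the projection onto frequencies at most $L$. For a sufficiently large fixed $L$,
$$
|b|\|\nabla\Phi_w\|_2^2\le CP,\qquad|b|\|(1-\Pi)\nabla\Phi_w\|_2^2\le P .
$$
In particular $|Q(w;V)|\le C\|V\|_*P$, where $\|V\|_*=\|V\|_{C^1}+c\|V\|_{C^2}$ is a spatial norm.

Put $N=\frac{|b|}2\|\Pi\nabla\Phi_w\|_2^2$. Then $\frac12H_+\le H+N\le CH_+$. Since $\|\Pi\nabla\Phi_w\|_\infty\le C\|w\|_1$, the continuity equations give
$$
N'=|b|\int\Pi\nabla\Phi_w\cdot\big(\rho(v-V)+wV\big)\le\frac14\int\rho|v-V|^2+C(1+\|V\|_*)P .
$$
Integrate this and add it to (15). Young's and Gronwall's inequalities yield
$$
\operatorname*{ess\,sup}_{t\le T}H_++\int_0^T\!\!\int\rho|v-V|^2\le C\exp\Big(C\int_0^T\|V\|_*\Big)\Big(H_+(0)+\int_0^T\|\mathcal R\|_\infty^2\Big).\tag{16}
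$$
Any additional nonnegative dissipation in (3), such as the friction on the kinetic defect included in [1], carries over to the left side of (16).

**Step 3: the initial layer.** Write $r_0=r(0)$. For a smooth vector field $g(x)$, choose
$$
\sigma=r-\varepsilon(1-e^{-t/\varepsilon^2})\operatorname{div}g,\qquad\sigma V=rU+\varepsilon^{-1}e^{-t/\varepsilon^2}g .
$$
The continuity equation holds. For small $\varepsilon$, the function $\sigma$ satisfies the bounds of Step 2, and $\int_0^T\|V\|_*\le C+C_g\varepsilon$.

The operator $\varepsilon^2\partial_t+1$ annihilates the layer term, so
$$
\sigma\mathcal R=\varepsilon^2\partial_t(rU)+\varepsilon^2\operatorname{div}(\sigma V\otimes V)+f(r)-f(\sigma).
$$
Hence $|\mathcal R|\le C_g(\varepsilon+e^{-2t/\varepsilon^2})$ and $\int_0^T\|\mathcal R\|_\infty^2\le C_g\varepsilon^2$.

Moreover $H_+(0)\to\frac12\Delta_g^2$, where $\Delta_g=\|\mathbf m_0-g/\sqrt{r_0}\|_2$. The upper limit of the left side of (16) is therefore at most $C\Delta_g^2$, with $C$ independent of $g$. By density, $\Delta_g$ can be made arbitrarily small.

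For fixed $g$ we have $P(\rho^\varepsilon|r)=P(\rho^\varepsilon|\sigma)+O(\varepsilon)$. It follows that $P(\rho^\varepsilon|r)$, the Poisson term and $D^\varepsilon$ tend to zero in $L^\infty(0,T)$. In particular $\sqrt{\rho^\varepsilon}\to\sqrt r$ in $L^\infty(0,T;L^2)$.

Finally,
$$
\mathbf n^\varepsilon-\varepsilon\sqrt{\rho^\varepsilon}(v-V)=\varepsilon\sqrt{\rho^\varepsilon}\,U\Big(\frac r\sigma-1\Big)+e^{-t/\varepsilon^2}\Big(\frac{\sqrt{\rho^\varepsilon}}\sigma g-\mathbf m_0\Big).
$$
The $L^2$ norm of the right side is at most $C_g\varepsilon^2+e^{-t/\varepsilon^2}(\Delta_g+C_gt+o(1))$. Together with (16), this gives
$$
\limsup_{\varepsilon\to0}\Big(\operatorname*{ess\,sup}_{t\le T}\|\mathbf n^\varepsilon\|_2^2+\varepsilon^{-2}\int_0^T\|\mathbf n^\varepsilon\|_2^2\Big)\le C\Delta_g^2 .
$$
Letting $\Delta_g\to0$ completes the proof. ∎

## References

1. D. Gallenmüller, P. Gwiazda, A. Świerczewska-Gwiazda, J. Woźnicki, *Cahn–Hillard and Keller–Segel systems as high-friction limits of Euler–Korteweg and Euler–Poisson equations*, arXiv:2304.04050.
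2. C. Lattanzio, A. E. Tzavaras, *From gas dynamics with large friction to gradient flows describing diffusion theories*, arXiv:1601.05966.
3. J. Giesselmann, A. E. Tzavaras, *Stability properties of the Euler–Korteweg system with nonmonotone pressures*, arXiv:1611.01663.
4. C. Elbar, P. Gwiazda, J. Skrzeczkowski, A. Świerczewska-Gwiazda, *From nonlocal Euler–Korteweg to local Cahn–Hilliard via the high-friction limit*, arXiv:2305.01348.
5. N. J. Alves, J. A. Carrillo, Y.-P. Choi, *Weak-strong uniqueness and high-friction limit for Euler–Riesz systems*, arXiv:2404.18108.
6. T. Crin-Barat, Y.-J. Peng, L.-Y. Shou, *Global convergence rates in the relaxation limits for the compressible Euler and Euler–Maxwell systems in Sobolev spaces*, arXiv:2506.04103.
7. Y.-P. Choi, J. Jung, *Global large smooth solutions and overdamped limits for the damped isothermal Euler–Poisson system*, arXiv:2606.04693.
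8. Y.-J. Peng, L.-Y. Shou, J. Xu, *Global relaxation limit for the one-fluid Euler–Poisson system with large smooth data*, arXiv:2606.18015.
9. P. Marcati, A. Milani, *The one-dimensional Darcy's law as the limit of a compressible Euler flow*, J. Differential Equations 84 (1990).
10. J. A. Carrillo, Y.-P. Choi, O. Tse, *Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces*, arXiv:1712.05923.
11. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
12. G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).
13. D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré C 35 (2018).
14. D. Cordero-Erausquin, *Sur le transport de mesures périodiques*, C. R. Acad. Sci. Paris Sér. I 329 (1999).
15. I. Kim, Y. Zhang, *Regularity properties of degenerate diffusion equations with drifts*, arXiv:1711.11143.
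16. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
17. E. Feireisl, A. Jüngel, M. Lukáčová-Medviďová, *Maximal dissipation and well-posedness of the Euler system of gas dynamics*, arXiv:2501.05134.
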